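\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ta}{\mathsf{a}}
\DeclareMathOperator{\FAut}{FAut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\card}{card}

\begin{document}

\title{A combination theorem for subgroups of automaton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is finite-state if it acts faithfully on a regular rooted tree by finite Mealy automata. This class is known to be closed under free products. We extend this to a large family of amalgamated products and HNN extensions.

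Call a subgroup regular if it is the stabilizer of a regular language under some finite-state action. We prove that the double of a finite-state group along a subgroup is finite-state if and only if the subgroup is regular. More generally, a group acting faithfully and cocompactly on a tree is finite-state when regular subgroups separate the edge groups inside the vertex groups. The alphabet need not be enlarged.

It follows that finite graph products of finite-state groups are finite-state, that a tubular group embeds in an automaton group if and only if it is residually finite, and that some non-linear one-relator group embeds in an automaton group over three letters.
\end{abstract}
\maketitle

\section{Introduction}

Finite Mealy automata generate algorithmically complicated objects. Gillibert shows in \cite{G14}, by encoding Wang tilings, that no algorithm recognizes the finite automaton semigroups. The order problem for automaton groups is undecidable, by Gillibert \cite{G18} and by Bartholdi and Mitrofanov \cite{BM}. So is the conjugacy problem, by \v Suni\'c and Ventura \cite{SV}. For finitely presented groups, results of this kind come from amalgamated products and HNN extensions. It is natural to ask how far these constructions can be carried out with automata.

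This is part of a wider question: which groups embed in automaton groups? Brunner and Sidki prove in \cite{BS} that $\GL_n(\ZZ)$ does. Bartholdi and \v Suni\'c treat the solvable Baumslag--Solitar groups in \cite{BaS}. Fedorova and Oliynyk show in \cite{FO} that the class is closed under free products, if the alphabet is allowed to change. Certain amalgams of finite groups are realized by Oliynyk and Prokhorchuk in \cite{OP}.

Some condition on the amalgamated subgroup is necessary. Automaton groups are residually finite, and the double $G*_HG$ of a residually finite group is residually finite exactly when $H$ is separable in $G$ (cf. \cite{BT,LN}). In this paper we identify the condition that replaces separability for automata: $H$ must be the stabilizer of a regular language under a finite-state action of $G$ (Theorem~\ref{T:double}). For a group acting on a tree it is enough to check this condition locally, at the two ends of each edge (Theorem~\ref{T:tree}). We apply this to graph products, amalgams along algebraic subgroups, polynomial automorphisms of the plane, and graphs of free abelian groups.

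The proof combines two classical ideas. One is the Magnus embedding \cite{Mag}, which detects a reduced word by a unitriangular matrix. The other is to conjugate one factor of an amalgam by a new element centralizing the edge group, as Shalen does for linear groups in \cite{Sh}. Shalen's new element involves a transcendental number. We replace it by an automaton which, like the one in \cite{G14}, carries one letter forward along its input. What we add is that each use of this letter is switched on or off by tests of membership in a regular language.

Our results fall short of a description of all subgroups of automaton groups. In particular we do not answer Sushchanskii's question whether all braid groups are finite-state \cite[Problem~16.84]{Kou}. Nor do we address the finiteness problem for automaton groups raised in \cite{G14}. Our statements concern embeddings; we do not claim that the groups obtained are themselves automaton groups.

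\section{Basic concepts}

All alphabets are finite, with at least two letters. Groups act on the left. A language is \emph{regular} if a finite deterministic automaton accepts it.

A \emph{Mealy automaton} is a tuple $\cA=(A,\Sigma,\delta,\sigma)$, with a finite set $A$ of states, an alphabet $\Sigma$, and maps $\delta\colon A\times\Sigma\to A$ and $\sigma\colon A\times\Sigma\to\Sigma$. A state $a$ defines a map $\sigma_a\colon\Sigma^*\to\Sigma^*$, which fixes the empty word and satisfies
\[
\sigma_a(xu)=\sigma(a,x)\,\sigma_{\delta(a,x)}(u)\,,\quad\text{for all $x\in\Sigma$ and $u\in\Sigma^*$.}
\]
The automaton is \emph{invertible} if each $\sigma(a,\cdot)$ is a permutation of $\Sigma$. The maps $\sigma_a$ then generate an \emph{automaton group}. The maps defined by all states of all invertible automata over $\Sigma$ form a group, denoted by $\FAut(\Sigma)$.

\begin{definition}
A \emph{$\Sigma$-action} of a group $G$ is a homomorphism $G\to\FAut(\Sigma)$. The group $G$ is \emph{finite-state over $\Sigma$} if it has a faithful $\Sigma$-action. A subgroup $H$ of $G$ is \emph{regular over $\Sigma$} if there are a $\Sigma$-action of $G$ and a regular language $L\subseteq\Sigma^*$ such that
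\[
H=\setm{g\in G}{gL=L}\,.
\]
When $\Sigma$ is not mentioned, we mean over some alphabet.
\end{definition}

\begin{remark}\label{R:basic}
A finitely generated group is finite-state over $\Sigma$ if and only if it embeds in an automaton group over $\Sigma$. Finite-state groups are residually finite. Preimages of regular subgroups are regular, over the same alphabet. Both notions pass to larger alphabets: let each automaton copy the new letters without changing state.

If a subgroup $K$ of index $n\le\card\Sigma$ in $G$ is finite-state over $\Sigma$, then so is $G$. Indeed $G$ embeds in $K\wr\Sym(n)$, which acts by permuting the first letter and applying an element of $K$ to the rest of the word.
\end{remark}

It is convenient to attach read-only information to the letters. Given a nonempty finite set $T$, we call the first coordinate of a letter of $T\times\Sigma$ its \emph{tag}, and the second its \emph{value}. An element of $\FAut(T\times\Sigma)$ is \emph{tagged} if it never changes a tag.

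\begin{lemma}\label{L:tags}
There is an injective homomorphism $f\mapsto f'$ from the group of tagged elements to $\FAut(\Sigma)$. For each regular $L\subseteq(T\times\Sigma)^*$ there is a regular $L'\subseteq\Sigma^*$ such that $fL=L$ if and only if $f'L'=L'$.
\end{lemma}

\begin{proof}
Fix a surjection $\pi\colon\Sigma^k\to T$. A word $v_1x_1\dots v_mx_m$, with $v_j\in\Sigma^k$ and $x_j\in\Sigma$, codes the word $(\pi(v_1),x_1)\dots(\pi(v_m),x_m)$. Let $f'$ copy the blocks $v_j$, and any incomplete last block, and rewrite the $x_j$ as $f$ does. An automaton for $f'$ stores a state of $f$ and the current block. The coding is onto and equivariant, so $f\mapsto f'$ is an injective homomorphism. Take for $L'$ the set of all codes of words of $L$.
\end{proof}

\begin{lemma}\label{L:sum}
Let $G$ be a group.
\begin{enumerate}
\item Let $\alpha_1,\dots,\alpha_r$ be $\Sigma$-actions of $G$, and let $H_i$ be the stabilizer of a regular language $L_i$ under $\alpha_i$. There is a $\Sigma$-action with kernel $\bigcap_i\ker\alpha_i$ under which each $H_i$, and also $\bigcap_iH_i$, is the stabilizer of a regular language.
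\item If $\alpha$ and $\beta$ are $\Sigma$-actions of $G$, then their equalizer $\setm{g}{\alpha(g)=\beta(g)}$ is regular over $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $T=\set{1,\dots,r}$. On a word whose first tag is $i$, let $G$ act on the values through $\alpha_i$. Let $M_i$ be the set of nonempty words with all tags equal to $i$ and with word of values in $L_i$. The stabilizer of $M_i$ is $H_i$, and that of $\bigcup_iM_i$ is $\bigcap_iH_i$. Apply Lemma~\ref{L:tags}.

(2) Let $G$ act through $\alpha$ on the letters in odd positions, and through $\beta$ on those in even positions. Take the language of all words $x_1x_1x_2x_2\dots x_mx_m$.
\end{proof}

By (1), a finite direct product of groups which are finite-state over $\Sigma$ is finite-state over $\Sigma$. The first part of the next lemma is known \cite{BS,BaS}; we recall the action because we use it again.

\begin{lemma}\label{L:matrices}
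The group $G=\GL_n(\ZZ[1/m])$ is finite-state. If $\bH$ is an algebraic subgroup of $\GL_n$ defined over $\QQ$, then $G\cap\bH(\QQ)$ is a regular subgroup of $G$.
\end{lemma}

\begin{proof}
Let $p$ be a prime not dividing $m$. Expansion in base $p$ identifies $\ZZ_p^n$ with the set of infinite words over $\Sigma=\set{0,\dots,p-1}^n$. Fix $M\in G$, and set $f_c(v)=Mv+c$ for $c\in\ZZ[1/m]^n$. Given $x\in\Sigma$, let $y\in\Sigma$ be congruent to $Mx+c$ modulo $p$. Then
\[
f_c(x+pv)=y+pf_{c'}(v)\,,\quad\text{where }c'=(Mx+c-y)/p\,.
\]
If $D$ is a power of $m$ such that $DM$ and $Dc$ are integral, then $Dc'$ is integral. Also $\|c'\|\le(\|c\|+K)/p$, where $K$ depends only on $M$ and $p$. So finitely many vectors are reached from $c$, and $f_c\in\FAut(\Sigma)$. Hence the affine group $\ZZ[1/m]^n\rtimes G$ has a faithful $\Sigma$-action.

By Chevalley's theorem \cite[Theorem~5.1]{Bo}, there is an algebraic representation $\rho\colon\GL_n\to\GL_N$ over $\QQ$ in which $\bH$ is the stabilizer of a rational line. We may assume that this is the first coordinate axis. Some multiple $m'$ of $m$ satisfies $\rho(G)\subseteq\GL_N(\ZZ[1/m'])$. Let $G$ act through $\rho$ as above, for a prime not dividing $m'$. The required language consists of the words whose letters have all coordinates but the first equal to zero.
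\end{proof}

\section{Mealy automata from regular subgroups}

We identify $\Sigma$ with $\ZZ/d\ZZ$. Until the end of Lemma~\ref{L:magnus} we fix a $\Sigma$-action of a group $G$, and regular languages $L_1,\dots,L_r$ with stabilizers $H_1,\dots,H_r$. We set
\[
\widehat G=\langle G,t_1,\dots,t_r\mid t_ih=ht_i\text{ for all $i$ and all $h\in H_i$}\rangle\,.
\]
Let $\Omega$ be the disjoint union of the sets $G/H_i$. For $\omega=gH_i$ in the $i$-th set, we call $i$ the \emph{index} of $\omega$, and we put $t_\omega=gt_ig^{-1}$ and $L_\omega=gL_i$. These do not depend on the choice of $g$. Distinct elements of $\Omega$ with the same index have distinct languages.

\begin{definition}\label{D:automaton}
We use the tags $T=\set{\ta,+,-,1,\dots,r}$. Choose a deterministic automaton accepting $L_i$, with set of states $Q_i$, initial state $q_i$, and set of accepting states $F_i$. The Mealy automaton $\cA_i$ has alphabet $T\times\Sigma$ and set of states $Q_i\times\set{0,1}\times\Sigma$. In the state $(q,b,y)$ it behaves as follows.
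\[
\begin{array}{l|l|l}
\text{input}&\text{output}&\text{new state}\\\hline
(\ta,x)&(\ta,x)&(q\cdot x,\,b,\,y)\\
(\pm,x)&(\pm,x)&(q_i,\,b',\,y)\\
(i,x)&(i,x+by)&(q_i,\,1,\,x)\\
(j,x),\ j\in\set{1,\dots,r}\setminus\set{i}&(j,x)&(q_i,\,1,\,x)
\end{array}
\]
Here $b'=b$ if the tag is $+$ and $q\in F_i$, or if the tag is $-$ and $q\notin F_i$; otherwise $b'=0$. The automaton $\cA_i$ is invertible. We denote by $\tau_i$ the map defined by the state $(q_i,1,0)$.

For $g\in G$, the map $\hat g$ applies $g$ to the values of each maximal block of letters tagged $\ta$, and copies all other letters. It is computed by an automaton for $g$ which returns to its initial state after every letter not tagged $\ta$.
\end{definition}

\begin{remark}\label{R:meaning}
Call a letter tagged $+$ or $-$ a \emph{test}, and a letter tagged by a number a \emph{counter}. The \emph{address} of a test is the word of values of the maximal, possibly empty, block of letters tagged $\ta$ just before it. A test is \emph{correct} for a language $L$ if its tag is $+$ and its address is in $L$, or its tag is $-$ and its address is not in $L$. A counter is \emph{$\omega$-open} if its tag is the index of $\omega$ and every test between it and the preceding counter is correct for $L_\omega$.

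Thus $\tau_i$ leaves the first counter unchanged, and adds to each later $H_i$-open counter the input value of the preceding counter. It changes nothing else.
\end{remark}

\begin{lemma}\label{L:action}
The assignments $g\mapsto\hat g$ and $t_i\mapsto\tau_i$ define an action of $\widehat G$ by tagged elements. On a word whose counters have values $\mathbf{x}=(x_0,\dots,x_m)$, the element $t_\omega$ changes only these values. It replaces $\mathbf{x}$ by $(1+N_\omega)\mathbf{x}$, where
\begin{equation}\label{E:N}
(N_\omega\mathbf{x})_\ell=
\begin{cases}
x_{\ell-1}&\text{if $\ell\ge1$ and the counter $\ell$ is $\omega$-open,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The map $g\mapsto\hat g$ is a homomorphism. Let $\omega=gH_i$. The map $\hat g^{-1}$ fixes the counters and replaces each address $u$ by $g^{-1}u$, which belongs to $L_i$ if and only if $u\in L_\omega$. By Remark~\ref{R:meaning}, the map $\hat g\tau_i\hat g^{-1}$ is therefore given by \eqref{E:N}. It depends only on $\omega$. Taking $g\in H_i$, we see that $\hat g$ commutes with $\tau_i$.
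\end{proof}

\begin{lemma}\label{L:magnus}
Let $k\ge1$, let $n_1,\dots,n_k$ be nonzero integers, and let $\omega_1,\dots,\omega_k\in\Omega$ satisfy $\omega_j\ne\omega_{j+1}$ for $j<k$. Then $z=t_{\omega_k}^{n_k}\cdots t_{\omega_1}^{n_1}$ acts nontrivially.
\end{lemma}

\begin{proof}
Set $W=\set{\omega_1,\dots,\omega_k}$. For $\omega\in W$ of index $i$ we build a word $w_\omega$. For each $\eta\in W\setminus\set{\omega}$ of index $i$, choose a word in the symmetric difference of $L_\omega$ and $L_\eta$. Write it with tags $\ta$, and follow it by a test which is correct for $L_\omega$, hence incorrect for $L_\eta$. Concatenate all these words and append the counter $(i,0)$. When $w_\omega$ is placed just after a counter, its last letter is $\omega$-open, and is not $\eta$-open for any other $\eta\in W$.

Let $p$ be a prime dividing $d$. Write $n_j=d_jm_j$, where $d_j$ is a power of $p$ and $m_j$ is prime to $p$. Set $m=d_1+\dots+d_k$, and consider the word
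\[
w=(1,1)\,w_{\omega_1}^{d_1}\cdots w_{\omega_k}^{d_k}\,.
\]
Its counters are numbered from $0$ to $m$, and have values $\mathbf{x}=(1,0,\dots,0)$. The matrices $N_\omega$ do not depend on these values, and they are nilpotent. Modulo $p$ we have
\begin{equation}\label{E:binomial}
(1+N_{\omega_j})^{n_j}=(1+N_{\omega_j}^{d_j})^{m_j}=1+m_jN_{\omega_j}^{d_j}+\text{higher powers of }N_{\omega_j}\,.
\end{equation}

Let $\eta_1,\dots,\eta_s\in W$. By \eqref{E:N}, the last coordinate of $N_{\eta_s}\cdots N_{\eta_1}\mathbf{x}$ is $1$ if the sequence $\eta_1,\dots,\eta_s$ consists of $d_1$ copies of $\omega_1$, then $d_2$ copies of $\omega_2$, and so on up to $\omega_k$. Otherwise it is $0$.

Multiplying the expansions \eqref{E:binomial} expresses the matrix of $z$ as a combination of monomials $N_{\omega_k}^{\ell_k}\cdots N_{\omega_1}^{\ell_1}$. The sequence just described has exactly $k$ maximal constant runs. So a monomial contributes only if every $\ell_j$ is positive, and then only if $\ell_j=d_j$ for all $j$. Hence the last counter of $zw$ is congruent to $m_1\cdots m_k\not\equiv0$ modulo $p$, and $zw\ne w$.
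\end{proof}

By Lemma~\ref{L:tags}, we may regard this action of $\widehat G$ as a $\Sigma$-action. We can now prove the main results.

\begin{theorem}\label{T:double}
Let $G$ be finite-state over $\Sigma$, and let $H$ be a subgroup of $G$. The following statements are equivalent.
\begin{enumerate}
\item The subgroup $H$ is regular over $\Sigma$.
\item The group $\langle G,t\mid th=ht\text{ for all }h\in H\rangle$ is finite-state over $\Sigma$.
\item The double $G*_HG$ is finite-state over $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Lemma~\ref{L:sum}(1), $H$ is the stabilizer of a regular language under a faithful $\Sigma$-action. Apply the construction with $r=1$; the group in (2) is $\widehat G$. An element with nontrivial image under the retraction $\widehat G\to G$ killing $t$ moves some word tagged only by $\ta$. The kernel of this retraction is generated by the $t_\omega$, so its nontrivial elements act nontrivially by Lemma~\ref{L:magnus}. This proves (2).

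By Britton's lemma, $G$ and $tGt^{-1}$ generate a copy of $G*_HG$, so (2) implies (3). Finally, $H$ is the equalizer of the two embeddings of $G$ into $G*_HG$, so (3) implies (1) by Lemma~\ref{L:sum}(2).
\end{proof}

We refer to \cite{Se} for groups acting on trees. In the next theorem the tree need not be locally finite, and $G_v$, $G_e$ denote the stabilizers of a vertex and of an edge.

\begin{theorem}\label{T:tree}
Let a group $G$ act on a tree $X$, without inversion and with finitely many orbits of edges. The following statements are equivalent.
\begin{enumerate}
\item Every vertex stabilizer is regular over $\Sigma$.
\item Every edge stabilizer is regular over $\Sigma$.
\item For every edge $e$, with ends $u$ and $v$, there is a subgroup $H$ of $G$, regular over $\Sigma$, such that $H\cap G_u=H\cap G_v=G_e$.
\end{enumerate}
If they hold, then $G$ has a $\Sigma$-action whose kernel fixes $X$ pointwise. If moreover $G$ acts faithfully on $X$, or some $\Sigma$-action of $G$ is faithful on an edge stabilizer, then $G$ is finite-state over $\Sigma$.
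\end{theorem}

\begin{proof}
We may assume that $X$ has an edge. Lemma~\ref{L:sum}(1) shows that (1) implies (2), and (2) trivially implies (3).

Assume (3). Choose one edge in each orbit and orient it, obtaining $e_1,\dots,e_r$. Let $H_1,\dots,H_r$ be the subgroups given by (3). By Lemma~\ref{L:sum}(1) they are the stabilizers of regular languages under a single $\Sigma$-action. So we have the group $\widehat G$, with its $\Sigma$-action.

Every oriented edge is $ge_i$ or its reverse $g\bar e_i$, and not both. Label $ge_i$ by the symbol $gH_i\in\Omega$, and label $g\bar e_i$ by the formal inverse of this symbol. This is well defined, as $G_{e_i}\subseteq H_i$.

We claim that the labels along a geodesic form a reduced word. Otherwise two distinct oriented edges with the same origin have the same label. They are $ge$ and $g'e$, where $e\in\set{e_i,\bar e_i}$ and $g^{-1}g'\in H_i$. The element $g^{-1}g'$ fixes the origin of $e$, so by (3) it fixes $e$. The two edges are then equal; a contradiction.

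For vertices $u,v$, let $c(u,v)\in\widehat G$ be obtained from the word along the geodesic from $u$ to $v$ by replacing each symbol $\omega$ with $t_\omega$. Since $X$ is a tree,
\begin{equation}\label{E:cocycle}
c(u,v)c(v,w)=c(u,w)\,,\qquad c(gu,gv)=g\,c(u,v)\,g^{-1}\,.
\end{equation}
By the claim and Lemma~\ref{L:magnus}, the element $c(u,v)$ acts trivially only if $u=v$.

Fix a vertex $v$. By \eqref{E:cocycle}, the formula $\psi_v(g)=c(v,gv)\,g$ defines a homomorphism $G\to\widehat G$. Let $\alpha_v$ and $\alpha$ be the $\Sigma$-actions of $G$ obtained from $\psi_v$ and from the inclusion $G\subseteq\widehat G$. Then $\alpha_v(g)=\alpha(g)$ if and only if $gv=v$. So $G_v$ is regular over $\Sigma$ by Lemma~\ref{L:sum}(2), which proves (1).

Use Lemma~\ref{L:sum}(1) to combine $\alpha$ with the actions $\alpha_v$, for one vertex $v$ in each of the finitely many orbits. The kernel is normal and fixes these vertices, hence it fixes $X$. If a further $\Sigma$-action is faithful on an edge stabilizer, combining it with this one gives a faithful action.
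\end{proof}

We turn to applications. Recall that a \emph{graph product} is the free product of groups indexed by the vertices of a simple graph, modulo the relations that groups at adjacent vertices commute.

\begin{corollary}\label{C:retract}
If $A$ and $B$ are finite-state over $\Sigma$ and $C$ is a retract of both, then $A*_CB$ is finite-state over $\Sigma$. Any graph product of finitely many groups which are finite-state over $\Sigma$ is finite-state over $\Sigma$.
\end{corollary}

\begin{proof}
The given retractions induce retractions $\rho_A,\rho_B,\rho_C$ of $A*_CB$ onto $A,B,C$. By Lemma~\ref{L:sum}, the subgroup $H=\setm{g}{\rho_A(g)=\rho_C(g)=\rho_B(g)}$ is regular over $\Sigma$. It meets both $A$ and $B$ in $C$, and $\rho_A$ is injective on $C$. Apply Theorem~\ref{T:tree} to the Bass--Serre tree.

Given a graph product and a vertex with group $K$, let $A$ be the graph product over the other vertices, and $C$ the one over its neighbors. The whole group is $A*_C(C\times K)$, and $C$ is a retract of both factors. We conclude by induction on the number of vertices.
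\end{proof}

\begin{corollary}\label{C:algebraic}
Let $A,B$ be subgroups of $\GL_n(\ZZ[1/m])$, and let $\bH$ be an algebraic subgroup of $\GL_n$ defined over $\QQ$. If $A\cap\bH(\QQ)=B\cap\bH(\QQ)=C$, then $A*_CB$ is finite-state.
\end{corollary}

\begin{proof}
The natural map $A*_CB\to\GL_n(\ZZ[1/m])$ is injective on $C$. By Lemma~\ref{L:matrices} its target is finite-state and the preimage of $\bH(\QQ)$ is regular. This preimage meets $A$ and $B$ in $C$. Apply Theorem~\ref{T:tree}.
\end{proof}

\begin{corollary}
Every finitely generated group of polynomial automorphisms of $\QQ^2$ fixing the origin embeds in an automaton group.
\end{corollary}

\begin{proof}
By the theorem of Jung and van der Kulk \cite{vdK}, the group of all polynomial automorphisms of $\QQ^2$ is the amalgam of the affine group and the group of maps $(ax+P(y),by+c)$, over their intersection. The translations lie in this intersection. So an automorphism fixing the origin is a product of elements of the two factors which fix the origin.

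Hence, for suitable $D\ge1$ and $R=\ZZ[1/m]$, our group lies in the subgroup generated by $A=\GL_2(R)$ and
\[
B=\setm{(ax+P(y),by)}{a,b\in R^\times,\ P\in yR[y],\ \deg P\le D}\,.
\]
Both meet the amalgamated subgroup in $C=A\cap B$, so they generate $A*_CB$. Both act faithfully, by substitution, on the free $R$-module $R[x,y]/(x,y)^{D+1}$. An element of $A$ or of $B$ preserves the span of $\set{y}$ and the span of $\set{x,y}$ if and only if it belongs to $C$. Apply Corollary~\ref{C:algebraic}.
\end{proof}

A group is \emph{tubular} if it is the fundamental group of a finite graph of groups with vertex groups $\ZZ^2$ and edge groups $\ZZ$. Hoda, Wise, and Woodhouse prove in \cite{HWW} that a residually finite tubular group has a finite-index tubular subgroup in which each edge group is a maximal cyclic subgroup of its vertex groups.

\begin{corollary}\label{C:tubular}
Let $G$ be the fundamental group of a finite graph of free abelian groups of finite rank. If each edge group is a direct summand of its vertex groups, then $G$ embeds in an automaton group. A tubular group embeds in an automaton group if and only if it is residually finite.
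\end{corollary}

\begin{proof}
Embed each vertex group as a direct summand of $\ZZ^n$, for one large $n$. Each edge group then has two embeddings onto direct summands of $\ZZ^n$, which differ by an element of $\GL_n(\ZZ)$. Send the vertex groups to translations and the edges to these matrices. This respects the relations of the group $F(G,Y)$ of \cite[Section~I.5.1]{Se}, which contains the fundamental group. So we obtain a homomorphism
\[
\varphi\colon G\to\ZZ^n\rtimes\GL_n(\ZZ)\subseteq\GL_{n+1}(\ZZ)\,,
\]
which maps each vertex stabilizer of the Bass--Serre tree injectively into the translations.

For an edge $e$, let $H$ be the preimage of the group of translations by vectors in the rational span of $\varphi(G_e)$. It is regular by Lemma~\ref{L:matrices}. For an end $v$ of $e$ the quotient $G_v/G_e$ is torsion-free, so $H\cap G_v=G_e$. Theorem~\ref{T:tree} gives the first statement. The second follows from it, from \cite{HWW}, and from Remark~\ref{R:basic}.
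\end{proof}

The groups we obtain need not be linear. Dru\c tu and Sapir show in \cite{DS}, using a theorem of Wehrfritz, that the group in the next statement is not linear over any field.

\begin{corollary}
The one-relator group $\langle a,s\mid s^2as^{-2}=a^2\rangle$ embeds in an automaton group over three letters.
\end{corollary}

\begin{proof}
The elements $a$, $b=sas^{-1}$, and $t=s^2$ generate a subgroup of index two, with presentation $\langle a,b,t\mid tat^{-1}=a^2,\ tbt^{-1}=b^2\rangle$. This is the double, along $\langle t\rangle$, of the group of maps $x\mapsto2^kx+c$, where $k\in\ZZ$ and $c\in\ZZ[1/2]$. By the proof of Lemma~\ref{L:matrices} with $p=3$, the latter group is finite-state over $\set{0,1,2}$. In this action $\langle t\rangle$ is the stabilizer of the language $0^*$. Apply Theorem~\ref{T:double} and Remark~\ref{R:basic}.
\end{proof}

Finally, the criterion of Theorem~\ref{T:double} cannot be replaced by a decidable one.

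\begin{corollary}
Let $F$ be free of rank two, and set $G=F\times F$. Given finitely many generators of a subgroup $H$ of $G$, it is undecidable whether $H$ is regular, equivalently whether $G*_HG$ embeds in an automaton group.
\end{corollary}

\begin{proof}
The group $G$ is finite-state by Lemma~\ref{L:matrices}, so the two properties are equivalent by Theorem~\ref{T:double}. Membership in a regular subgroup of $G$ is decidable: from a word $g$ one computes an automaton accepting $gL$, and compares it with one accepting $L$.

Fix a finitely presented group $U$ with unsolvable word problem. From a word $w$ in its generators, the Adian--Rabin construction \cite[Section~3]{Mi} computes a finite presentation of a quotient $Q_w$ of $F$, which is trivial if $w=1$ in $U$ and contains $U$ otherwise. Following Mihailova, let $H_w$ be the group of pairs of elements of $F$ having the same image in $Q_w$. It is generated by the pairs $(x,x)$ and $(1,y)$, where $x$ is a generator of $F$ and $y$ is a relator of $Q_w$.

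If $w=1$, then $H_w=G$ is regular. Otherwise membership in $H_w$ is undecidable, so $H_w$ is not regular. An algorithm deciding regularity would thus solve the word problem of $U$.
\end{proof}

\end{document}
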